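\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\weil}{{\mathrm{WP}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Harm}{\mathcal H}
\newcommand{\Pairs}{\mathcal P}
\newcommand{\D}{\mathsf D}
\newcommand{\w}{\mathbf w}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

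\begin{document}

\title[Wolpert's formula for balanced measures]{Wolpert's formula for balanced measures on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fillastre and Seppi extended Wolpert's cosine formula for the Weil--Petersson symplectic form to finite balanced geodesic graphs on a closed surface. We prove a formula for arbitrary balanced measures, a class which also contains geodesic currents and the duals of all convex Cauchy surfaces in flat spacetimes. It is an integral over pairs of points at distance less than $r$, it is exact for every $r>0$, and under a square-summability condition it holds on every complete hyperbolic surface. As $r\to0$ it gives an intersection formula, without transversality or perturbation, for infinite and diffuse graphs with summable weights. Summability cannot be weakened to $p$-summability for any $p>1$. We also compute the Riemannian Weil--Petersson product of two graphs, and we extend the intersection formula to cusps and to all cone angles less than $2\pi$.
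\end{abstract}

\maketitle

\section{Introduction}

A simple closed geodesic $c$ on a closed oriented hyperbolic surface $(S,h)$ determines a tangent vector $t_c$ to Teichm\"uller space, the infinitesimal left twist along $c$. Wolpert \cite{Wol83} evaluated the Weil--Petersson symplectic form on two such vectors:
\begin{equation}\label{eq wolpert}
\omega_\weil(t_c,t_{c'})=\frac12\sum_{p\in c\cap c'}\cos\theta_p~,
\end{equation}
where $\theta_p\in(0,\pi)$ is measured counterclockwise from $c$ to $c'$.

Fillastre and Seppi \cite{FS} replaced $c$ by a \emph{balanced geodesic graph}. This is a finite graph with geodesic edges and real weights $w_e$, such that $\sum w_ev_e=0$ at each vertex, the $v_e$ being the unit vectors along the edges leaving the vertex. They attached a tangent vector to every such graph, and proved that \eqref{eq wolpert} persists when each crossing is counted with the product of the two weights. If the graphs are not transverse, one of them has to be perturbed before the crossings are counted.

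In this paper we keep only the balance condition. We drop the finiteness of the graph, and in fact the graph itself, as well as the perturbation and the compactness of the surface.

\subsection*{Balanced measures}

A signed Radon measure $V$ on the unit tangent bundle $T^1S$ is \emph{balanced} if
\begin{equation}\label{eq balance}
\int_{T^1S}h(\nabla_v\xi,v)\,dV(v)=0
\end{equation}
for every smooth compactly supported vector field $\xi$ on $S$. Positive measures with this property are the stationary one-dimensional varifolds \cite{AA}. For the weighted arclength measure of a finite geodesic graph, \eqref{eq balance} is the condition at the vertices recalled above. We shall associate to $V$ a deformation $t_V$, which for a finite graph on a closed surface is the one defined in \cite{FS}.

On a complete surface $S=\Gamma\backslash\Hyp^2$ which is not compact, a growth condition is needed for $t_V$ to have finite Weil--Petersson norm. Let $m_V(x)$ be the mass of the lift of $|V|$ over the unit ball of $\Hyp^2$ centered at a lift of $x$. We call $V$ \emph{square-summable} if $m_V\in L^2(S)$. This is automatic if $V$ has compact support, and in particular if $S$ is closed.

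An intermediate class is that of \emph{measured graphs}. A measured graph is a signed measure $\w$ on the space of geodesic segments $e$ contained in some compact subset of $S$, such that
\begin{equation}\label{eq summable}
\int(1+\ell_e)\,d|\w|(e)<\infty~,
\end{equation}
where $\ell_e$ is the length of $e$. The segments may cross or overlap. Superposing their arclength measures gives a measure $V_\w$ on $T^1S$. We call $\w$ balanced if $V_\w$ is, and we write $t_\w=t_{V_\w}$.

\subsection*{Motivations}

The first motivation is that several versions of \eqref{eq wolpert} are known, each for its own kind of object. Besides \cite{FS}, there are Kerckhoff's cosine formula for measured laminations \cite{Ker}, the theorem of S\"ozen and Bonahon on shears along a fixed maximal lamination \cite{SB}, and the integral formula of Bonsante and Seppi for smooth Codazzi tensors \cite{BS}. More recently, Fillastre and Prosanov \cite{FP} proved the duality between the deformation and the total length of a balanced cellulation, and Ablondi \cite{Abl} used the method of \cite{FS} to reprove further formulas of Wolpert. Graphs, measured laminations, geodesic currents and Codazzi tensors all give balanced measures, and one would like to pair any of them with any other.

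The second motivation is Lorentzian. By work of Mess \cite{Mes}, the holonomy of a flat globally hyperbolic spacetime homeomorphic to $S\times\R$ is a tangent vector to Teichm\"uller space. Finite graphs describe this vector in terms of a \emph{polyhedral} convex Cauchy surface. The dual of a general convex Cauchy surface is a balanced measure, which may have smooth, one-dimensional and Cantor parts at the same time.

\subsection*{Main results}

Given $v,v'\in T^1S$ and a geodesic arc from the base point of $v$ to that of $v'$, let $d$ be the length of the arc. Let $\theta$ be the counterclockwise angle from the parallel transport of $v$ to $v'$. Integration against $V\times V'$ will mean summing over all such arcs, and then integrating against $dV(v)\,dV'(v')$.

\begin{thmx}\label{thm A}
Let $V$ and $V'$ be square-summable balanced measures on a complete oriented hyperbolic surface. Then, for every $r>0$,
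\begin{equation}\label{eq main}
\omega_\weil(t_V,t_{V'})=\frac{1}{16\pi\tanh^2(r/2)}\int_{\{d<r\}}\sin2\theta\;d(V\times V')~.
\end{equation}
\end{thmx}

On a closed surface there is thus no hypothesis other than balance. Since $r$ is arbitrary, the right-hand side only involves an arbitrarily small neighborhood of the intersection of the two supports.

For measured graphs the limit $r\to0$ can be computed. A \emph{half-edge} of a unit speed segment $e:[0,\ell]\to S$ is a vector $\dot e(s)$ with $s<\ell$, or a vector $-\dot e(s)$ with $s>0$. Put $\kappa(0)=0$ and
$$\kappa(\theta)=\frac{\pi-\theta}{2\pi}\cos\theta\quad(0<\theta<2\pi)~,\qquad \iota(e,e')=\sum\kappa(\theta)~.$$
The sum is over the pairs of half-edges of $e$ and $e'$ based at the same point, counted with multiplicity, and $\theta$ is the angle from the first to the second. A transverse interior crossing gives four pairs, which together contribute the term $\cos\theta_p$ of \eqref{eq wolpert}.

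We also compute the Riemannian metric $g_\weil$. Let $J$ be the rotation by $\pi/2$. For unit tangent vectors to the hyperboloid $\Hyp^2\subset\R^{2,1}$, put
\begin{equation}\label{eq potential}
\Pi(v,v')=\frac14\left(3-\tanh^2\frac d2\right)\cos\theta-\langle Jv,Jv'\rangle_{2,1}\log\cosh\frac d2~.
\end{equation}
For segments $e,e'$ in $\Hyp^2$, let $R(e,e')$ be the sum of the four values $\Pi(v,v')$, where $v$ and $v'$ are inward unit tangent vectors at endpoints of $e$ and $e'$ respectively.

\begin{thmx}\label{thm B}
Let $\w$ and $\w'$ be balanced measured graphs on a complete oriented hyperbolic surface $\Gamma\backslash\Hyp^2$. Then
\begin{align}
\omega_\weil(t_\w,t_{\w'})&=\frac12\iint\iota(e,e')\,d\w(e)\,d\w'(e')~,\label{eq intersection}\\
g_\weil(t_\w,t_{\w'})&=\frac1{2\pi}\iint\sum_{\gamma\in\Gamma}R(\widetilde e,\gamma\widetilde e\,')\,d\w(e)\,d\w'(e')~,\label{eq riera}
\end{align}
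where $\widetilde e,\widetilde e\,'$ are any lifts of $e,e'$. Both expressions converge absolutely.
\end{thmx}

For finite transverse graphs on a closed surface, \eqref{eq intersection} is the formula of \cite{FS}. At common vertices and along common edges, the function $\kappa$ replaces the perturbation. Formula \eqref{eq riera} is the counterpart for graphs of Riera's formula for closed geodesics \cite{Rie}, which Wolpert extended to ideal geodesics \cite{Wol15}.

The summability in \eqref{eq summable} is sharp. Proposition~\ref{prop sharp} gives a countable balanced graph of finite weighted length, with $\sum|w_e|^p<\infty$ for all $p>1$, for which \eqref{eq intersection} fails against a simple closed geodesic. Theorem~\ref{thm A} still applies to this graph.

Finally, let $S$ be the complement of finitely many punctures in a closed oriented surface. Suppose that at each puncture $p$ the hyperbolic metric has either a cusp or a cone point of angle $\Theta_p\in(0,2\pi)$. This is the whole range of angles in which the Weil--Petersson product is finite on quadratic differentials with simple poles; see \cite{ST} for the resulting metric. A \emph{measured graph with ends} is a measured graph in $S$ together with finitely many weighted \emph{rays}, that is, radial geodesics running into a puncture inside a standard neighborhood of it. Put $\kappa_p(0)=0$ and
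$$\kappa_p(\theta)=\frac{\sin(\Theta_p/2-\theta)}{2\sin(\Theta_p/2)}\quad(0<\theta<\Theta_p)~,\qquad\text{or}\qquad\kappa_p(\theta)=\frac12-\theta\quad(0<\theta<1)~,$$
at a cone point or at a cusp respectively. For two rays $e,e'$ ending at $p$, let $\theta_{e,e'}$ be the counterclockwise angle from $e$ to $e'$. At a cusp, this means the fraction of a closed horocycle.

\begin{thmx}\label{thm C}
Let $\w$ and $\w'$ be measured graphs with ends which are balanced in $S$. No condition is imposed at the punctures. Then
\begin{equation}\label{eq cone}
\omega_\weil(t_\w,t_{\w'})=\frac12\iint\iota(e,e')\,d\w\,d\w'+\frac12\sum_p\ \sum_{e,e'\to p}w_ew'_{e'}\,\kappa_p(\theta_{e,e'})~.
\end{equation}
The integral includes the rays, and the last sum is over the rays $e$ of $\w$ and $e'$ of $\w'$ ending at the puncture $p$.
\end{thmx}

The terms $\kappa_p$ are known for arcs joining punctures. They appear in Mondello's formula for the Poisson structure of a triangulated cone surface \cite{Mon} and, at cusps, in the work of Roger and Yang \cite{RY} and of Wolpert \cite{Wol15}. Theorem~\ref{thm C} allows in addition interior vertices and infinite or diffuse families of edges, in any relative position.

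The proofs do not use Goldman's theorem \cite{Gol}, on which \cite{FS} is based. The main step is to show that the distribution of $\sin2\theta\,d(V\times V')$ with respect to $d$ satisfies a linear differential equation of first order. It is therefore determined by a single constant. Averaging against the Bergman kernel identifies this constant with $\omega_\weil$, and letting $d\to0$ identifies it with a sum over intersections. The idea of deriving such an equation for two-point correlations from a divergence condition goes back to von K\'arm\'an and Howarth \cite{KH}, in the theory of turbulence.

\section{Beltrami differentials and Weil--Petersson product}\label{sec WP}

In this section we fix conventions. Here $(S,h)$ is an oriented hyperbolic surface without boundary, not necessarily complete, with area element $dA$.

\subsection*{Weil--Petersson product}

We regard quadratic differentials and Beltrami differentials as functions on $T^1S$, by $\phi(v)=\phi(z)\,dz(v)^2$ and $\mu(v)=\mu(z)\,d\bar z(v)/dz(v)$. A Beltrami differential is \emph{harmonic} if it equals $\overline\phi$ for a holomorphic quadratic differential $\phi$. For two Beltrami differentials, $\mu\overline\nu$ is a function on $S$, and we put
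$$\langle\mu,\nu\rangle_\weil=\int_S\mu\overline\nu\,dA~,\qquad g_\weil=\re\langle\cdot,\cdot\rangle_\weil~,\qquad\omega_\weil=-\im\langle\cdot,\cdot\rangle_\weil~.$$
This is the normalization of \cite{Wol15}, in which \eqref{eq wolpert} holds.

Let $\Harm(S)$ be the Hilbert space of harmonic Beltrami differentials of finite norm. When $S$ is closed, or is as in Theorem~\ref{thm C}, it is the tangent space to Teichm\"uller space. On a closed surface, a Beltrami differential $\mu$ represents the element of $\Harm(S)$ which has the same product as $\mu$ with every $\nu\in\Harm(S)$.

\subsection*{Symmetric tensors}

We identify vectors and covectors using $h$, and functions with measures using $dA$. A symmetric $2$-tensor $T$, possibly with distributional coefficients, defines the Beltrami differential
\begin{equation}\label{eq mu}
\mu_T(v)=T(v,Jv)-\frac i2\big(T(v,v)-T(Jv,Jv)\big)~.
\end{equation}
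If $T$ is traceless, then $\dive T=0$ is the Cauchy--Riemann equation for $\overline{\mu_T}$. By Weyl's lemma, a traceless divergence-free distribution $T$ is therefore smooth, and $\mu_T$ is harmonic.

For a real distribution $u$, define
$$\D u=(\Delta u-u)h-\Hess u~,\qquad\text{where }\Delta=\tr\Hess~.$$
This is the cofactor tensor of $\Hess u-uh$, the operator used in \cite{OS,BS}. It satisfies
\begin{equation}\label{eq D}
\dive\D u=0~,\qquad\tr\D u=\Delta u-2u~,\qquad\mu_{\D u}=\bar\partial(J\grad u)~.
\end{equation}
The first identity follows from $\dive\Hess u=d\Delta u-du$, which holds in curvature $-1$. The last follows from $(\bar\partial W)(v)\cdot v=\frac12(\nabla_vW+J\nabla_{Jv}W)$, applied to $W=J\grad u$.

\section{Some properties of pairs of unit vectors}

\subsection*{The space of pairs}

Let $\Pairs(S)$ be the space of triples $(v,\sigma,v')$, where $v\in T^1_xS$, $v'\in T^1_yS$, and $\sigma$ is a geodesic arc from $x$ to $y$, possibly constant. There are no conjugate points, so $\Pairs(S)\to T^1S\times T^1S$ is a local diffeomorphism. The measure $V\times V'$ of the introduction is the pull-back of the product measure. If $S=\Gamma\backslash\Hyp^2$, then $\Pairs(S)=\Gamma\backslash(T^1\Hyp^2\times T^1\Hyp^2)$.

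Let $X$ and $Y$ be the commuting vector fields on $\Pairs(S)$ which move $v$, respectively $v'$, by the geodesic flow. Where $d>0$, let $\alpha$ be the angle from $\dot\sigma$ to $v$ at $x$, and $\beta$ the angle from $\dot\sigma$ to $v'$ at $y$. Then $\theta=\beta-\alpha$, and
\begin{equation}\label{eq derivatives}
\begin{aligned}
Xd&=-\cos\alpha~,&X\alpha&=\sin\alpha\coth d~,&X\beta&=\frac{\sin\alpha}{\sinh d}~,\\
Yd&=\cos\beta~,&Y\alpha&=-\frac{\sin\beta}{\sinh d}~,&Y\beta&=-\sin\beta\coth d~.
\end{aligned}
\end{equation}
Indeed, the Jacobi fields along $\sigma$ produced by $X$ and $Y$ have normal components $\sin\alpha\,\sinh(d-s)/\sinh d$ and $\sin\beta\,\sinh s/\sinh d$. Their derivatives at $s=0$ and $s=d$ are the rates at which $\dot\sigma$ turns at $x$ and at $y$.

\subsection*{Three identities}

The first two identities below will give Theorem~\ref{thm A}, and the third will give \eqref{eq riera}.

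\begin{lemma}\label{lem identities}
Let $m(d)=(2-\cosh d)/\sinh d$. For every smooth function $f=f(d)$ on $(0,\infty)$,
\begin{align}
2X\big(f\sin\alpha\big)&=(f\coth d-f')\sin2\alpha~,\label{eq id1}\\
2Y\big(f\sin(\beta-2\alpha)\big)&=(f'+mf)\sin2\theta-(f'-mf)\sin2\alpha~.\label{eq id2}
\end{align}
Moreover, the function $\Pi$ of \eqref{eq potential} satisfies
\begin{equation}\label{eq id3}
XY\,\Pi=\frac38\,\frac{\cos2\theta}{\cosh^4(d/2)}~.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq id1} is immediate from \eqref{eq derivatives}. Since $Y(\beta-2\alpha)=m\sin\beta$, the left-hand side of \eqref{eq id2} is
$$2f'\cos\beta\sin(\beta-2\alpha)+2mf\sin\beta\cos(\beta-2\alpha)~,$$
which equals $f'(\sin2\theta-\sin2\alpha)+mf(\sin2\theta+\sin2\alpha)$.

Both sides of \eqref{eq id3} are smooth, so we may assume $d>0$. Put
$$\zeta=\tanh(d/2)~,\qquad A=-\zeta e^{i\alpha}~,\qquad B=\zeta e^{-i\beta}~,\qquad Q=(1-\zeta^2)e^{-i\theta}~.$$
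Since $\coth d=(1+\zeta^2)/(2\zeta)$ and $1/\sinh d=(1-\zeta^2)/(2\zeta)$, Equation \eqref{eq derivatives} gives
\begin{gather*}
XA=\tfrac12(1-A^2)~,\qquad YB=\tfrac12(1-B^2)~,\qquad XB=YA=-\tfrac12Q~,\\
XQ=-AQ~,\qquad YQ=-BQ~.
\end{gather*}
The function $\cc=\langle Jv,Jv'\rangle_{2,1}=\cos\alpha\cos\beta+\cosh d\,\sin\alpha\sin\beta$ is annihilated by $X$ and $Y$, because the unit normal to a geodesic is a constant vector of $\R^{2,1}$. Using $Q-AB=e^{-i\theta}$, we find
\begin{align*}
2\cc\,Q&=2e^{-i\theta}\big(\cos\theta-\zeta^2\cos(\alpha+\beta)\big)=1+(Q-AB)^2-A^2-B^2\\
&=Q^2-2ABQ+(1-A^2)(1-B^2)~.
\end{align*}
Hence $XYQ=\frac12Q^2+ABQ$, $XY\log Q=\frac12Q$, and
$$XY(AB)=ABQ+\tfrac14Q^2+\tfrac14(1-A^2)(1-B^2)=\tfrac32ABQ+\tfrac12\cc\,Q~.$$
Therefore $XY(6Q-4AB+4\cc\log Q)=3Q^2$. The real part of the function in parentheses is $8\Pi$, which proves \eqref{eq id3}.
\end{proof}

\subsection*{The reproducing kernel}

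Let $S=\Gamma\backslash\Hyp^2$ be complete and put $K(d)=\cosh^{-4}(d/2)$. In polar coordinates one finds $\int_{\Hyp^2}K\,dA=4\pi$ and $\int_{\Hyp^2}K^2\,dA=4\pi/3$. By the Cauchy--Schwarz inequality, the operator
$$(K*f)(x)=\int_{\Hyp^2}K(d(x,y))f(y)\,dA(y)$$
is thus bounded on $L^2(S)$. The next lemma is the classical reproducing formula (see \cite{Ahl}), written in terms of the parallel transport $P_yv$ of a vector $v\in T^1_x\Hyp^2$ to the point $y$.

\begin{lemma}\label{lem bergman}
For fixed $v'\in T^1\Hyp^2$, the function $v\mapsto K(d)e^{2i\theta}$ is a harmonic Beltrami differential on $\Hyp^2$. For every $\nu\in\Harm(S)$ and $v\in T^1_x\Hyp^2$,
\begin{equation}\label{eq reproducing}
\nu(v)=\frac3{4\pi}\int_{\Hyp^2}K(d(x,y))\,\nu(P_yv)\,dA(y)~.
\end{equation}
\end{lemma}

\begin{proof}
In the disc model, let $v_0$ be the unit vector at $0$ with $dz(v_0)=1/2$. Then $dz(P_zv_0)=(1-|z|^2)/2$ and $K(d(0,z))=(1-|z|^2)^2$. For $v'=v_0$, the function in the first statement is therefore the conjugate of $4dz^2$.

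The integral in \eqref{eq reproducing} converges absolutely for almost every $x$, since $K*|\nu|\in L^2(S)$. It then does so for every $x$, since $\log K$ is Lipschitz. We may take $v=v_0$. If $\nu=\overline\phi$, then $\nu(P_zv_0)=\frac14K\,\overline{\phi(z)}$. By the mean value property on circles, the integral equals $\frac14\overline{\phi(0)}\int K^2dA=\frac{4\pi}3\nu(v_0)$.
\end{proof}

\section{Balanced measures on hyperbolic surfaces}

In this section we give examples of balanced measures and construct the associated deformations.

\subsection*{Balanced measures}

A signed Radon measure $V$ on $T^1S$ determines a measure $T_V$ on $S$ with values in symmetric tensors, namely the push-forward of $(v\otimes v)\,dV(v)$. Condition \eqref{eq balance} says that $\dive T_V=0$. Every symmetric tensor measure is of the form $T_V$, as one sees by diagonalizing its density with respect to its total variation. The deformation $t_V$ and the right-hand side of \eqref{eq main} depend on $V$ only through $T_V$, so we shall pass freely from one object to the other.

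\begin{example}
For a measured graph, $\int f\,dV_\w=\int\!\int_0^{\ell_e}f(\dot e(s))\,ds\,d\w(e)$. Since $h(\nabla_{\dot e}\xi,\dot e)$ is the derivative of $h(\xi,\dot e)$, the balance condition reads
$$\int\big(h(\xi,\dot e(\ell_e))-h(\xi,\dot e(0))\big)\,d\w(e)=0\qquad\text{for all }\xi~.$$
For a finite graph this is the condition of \cite{FS}. A countable graph in a compact set, with $\sum|w_e|(1+\ell_e)<\infty$, is likewise balanced exactly when it is balanced at each vertex.
\end{example}

\begin{example}
A geodesic current on a closed surface, for instance a measured lamination, gives a finite measure $V$ on $T^1S$ invariant under the geodesic flow. Regard $V$ as a measure $\w$ on segments of length one, through their initial vectors. By invariance, $V_\w=V$ and $\w$ is balanced. Thus Theorem~\ref{thm B} applies to currents.
\end{example}

\begin{lemma}\label{lem atoms}
If $V$ is balanced, then $T_V$ has no atoms.
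\end{lemma}

\begin{proof}
In normal coordinates $z$ at a point $x$, apply \eqref{eq balance} to $\xi_\epsilon(z)=\chi(z/\epsilon)Lz$. Here $L$ is a linear map and $\chi$ is a cut-off function equal to $1$ near $0$. As $\epsilon\to0$, the tensors $\nabla\xi_\epsilon$ stay bounded, and they converge to $L$ at $x$ and to $0$ elsewhere. Hence $T_V(\{x\})$ pairs to zero with every $L$.
\end{proof}

\subsection*{Construction of the deformation}

\begin{defi}\label{def tV}
Suppose that the elements of $\Harm(S)$ are $|V|$-integrable, and that integration against $V$ is a bounded functional on $\Harm(S)$. Then $t_V$ is the element of $\Harm(S)$ such that
\begin{equation}\label{eq def tV}
\langle t_V,\nu\rangle_\weil=-\frac i2\int_{T^1S}\overline{\nu(v)}\,dV(v)\qquad\text{for all }\nu\in\Harm(S)~.
\end{equation}
\end{defi}

By \eqref{eq mu}, the right-hand side equals $\int_S\mu_{T_V}\overline\nu$. So $t_V$ is the harmonic projection of $\mu_{T_V}$. Taking imaginary parts gives
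\begin{equation}\label{eq duality}
\omega_\weil(t_V,\nu)=\frac12\int\re\nu(v)\,dV(v)~,
\end{equation}
which for closed geodesics and cellulations is the twist-length duality of \cite{Wol82,FP}. The definition applies to every compactly supported $V$, by the mean value inequality. It also applies to square-summable measures:

\begin{prop}\label{prop hermitian}
Let $V,V'$ be square-summable measures on a complete surface. Then $t_V$ and $t_{V'}$ are defined, $\int K(d)\,d(|V|\times|V'|)$ is finite, and
\begin{equation}\label{eq hermitian}
\langle t_V,t_{V'}\rangle_\weil=\frac3{16\pi}\int K(d)\,e^{-2i\theta}\,d(V\times V')~.
\end{equation}
\end{prop}

\begin{proof}
Let $\widetilde V$ be the lift of $V$. The function $K$ changes by a bounded factor when either point moves by at most $1$. Averaging over unit balls, we get
$$\int K(d(x,\cdot))\,d|\widetilde V|\le C\,(K*m_V)(x)~,\qquad\int K\,d(|V|\times|V'|)\le C\int_Sm_V\,(K*m_{V'})\,dA<\infty~.$$
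The function $K*m_V$ belongs to $L^2(S)$, and it is locally bounded because $\log K$ is Lipschitz. By the first part of Lemma~\ref{lem bergman},
$$\eta(v)=-\frac i2\cdot\frac3{4\pi}\int K(d)\,e^{2i\theta}\,d\widetilde V(v')$$
defines an element $\eta$ of $\Harm(S)$.

Let $\nu\in\Harm(S)$. By \eqref{eq reproducing}, $\int|\nu|\,d|V|\le C\int_S|\nu|\,(K*m_V)\,dA$, so Definition~\ref{def tV} applies. The same bound justifies Fubini's theorem, which together with \eqref{eq reproducing} gives $\langle\eta,\nu\rangle_\weil=-\frac i2\int\overline\nu\,dV$. Thus $t_V=\eta$. Substituting the corresponding expression for $\nu=t_{V'}$ in \eqref{eq def tV} gives \eqref{eq hermitian}.
\end{proof}

\section{Geometric description}\label{sec geometric}

In this section $S=\Gamma\backslash\Hyp^2$ is closed. We describe $t_V$ as a deformation of the holonomy, and check that it extends the construction of \cite{FS}.

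\subsection*{Support functions}

Call a function on the hyperboloid \emph{linear} if it is of the form $\langle a,\cdot\rangle_{2,1}$. Such a function satisfies $\Hess u=uh$. Hence $\D u=0$, and $J\grad u$ is a Killing field. This identifies $\R^{2,1}$ equivariantly with the space of Killing fields. A unit spacelike vector $n$ corresponds to the unit translation along $n^\perp$, directed to the left of a path which crosses $n^\perp$ in the direction of $n$.

Call a distribution $u$ on $\Hyp^2$ \emph{equivariant} if $u-u\circ\gamma^{-1}$ is a linear function $\langle\tau(\gamma),\cdot\rangle_{2,1}$ for every $\gamma\in\Gamma$. Then $\tau$ is a cocycle, and $\D u$ descends to $S$. Every cocycle comes from a smooth equivariant function, namely $\sum_\gamma(\chi\circ\gamma^{-1})\langle\tau(\gamma),\cdot\rangle_{2,1}$, where the translates of $\chi\in C_c^\infty(\Hyp^2)$ form a partition of unity. The smooth case of the following statement is in \cite{BS}.

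\begin{prop}\label{prop cocycle}
Let $u$ be equivariant with cocycle $\tau$, and suppose that $\D u=T_V$ is a measure. Then $V$ is balanced, and $t_V$ is the tangent vector to Teichm\"uller space along which the holonomy varies by $[\tau]$.
\end{prop}

\begin{proof}
Balance follows from \eqref{eq D}. Let $u_0$ be smooth and equivariant with the same cocycle, and put $W_0=J\grad u_0$. Then $W_0-\gamma_*W_0$ is the Killing field $\tau(\gamma)$.

The deformation defined by the Beltrami differential $\bar\partial W_0$ conjugates $\Gamma$ by quasiconformal maps $f_t$ of $\Hyp^2$. Its cocycle is $\gamma\mapsto\dot f-\gamma_*\dot f$, where $\bar\partial\dot f=\bar\partial W_0$. Under the standard identification of the two models of the tangent space \cite{Ahl,Gol}, this is the class $[\tau]$.

Finally, $u-u_0$ descends to $S$. So $\mu_{T_V}-\bar\partial W_0=\bar\partial(J\grad(u-u_0))$ pairs to zero with all holomorphic quadratic differentials, and $t_V$ is the vector represented by $\bar\partial W_0$.
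\end{proof}

\subsection*{Balanced geodesic graphs}

Lift a finite balanced graph to $\Hyp^2$ and fix a base face. For each face $F$, put $a_F=\sum w_en_e$. The sum is over the edges crossed by a generic path from the base face to $F$, and $n_e$ is the unit normal in the direction of crossing. By the balance condition, $a_F$ does not depend on the path.

The function $u$ equal to $\langle a_F,\cdot\rangle_{2,1}$ on $F$ is continuous and equivariant. Its cocycle is the weighted sum of the left translations along the edges crossed, which is the cocycle defined in \cite{FS}. The gradient of $u$ jumps by $w_en_e$ across $e$, so
$$\D u=\sum_ew_e(h-n_e\otimes n_e)\,ds=\sum_ew_e\,\dot e\otimes\dot e\,ds=T_{V_\w}~.$$
By Proposition~\ref{prop cocycle}, $t_\w$ is the deformation of Fillastre and Seppi. The same computation shows that every continuous equivariant function which is linear on the faces of a lifted geodesic triangulation defines a balanced graph.

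\subsection*{Convex surfaces in Minkowski space}

Let $\Sigma\subset\R^{2,1}$ be the lift of a convex Cauchy surface in a future complete flat globally hyperbolic spacetime, whose holonomy has linear part $\Gamma$ and translation part $\tau$. The support function $u(x)=\sup_{p\in\Sigma}\langle p,x\rangle_{2,1}$ is equivariant with cocycle $\tau$. Its one-homogeneous extension is convex, so $\Hess u-uh$ is a nonnegative distribution, hence a measure. Thus $\D u$ defines a positive balanced measure $V$ with $t_V=[\tau]$. Theorem~\ref{thm A} computes the pairing of two such spacetimes from any two convex Cauchy surfaces, whatever their regularity.

\section{Proof of the formula for balanced measures}

For two measures, balanced or not, let $\Omega_r(V,V')$ denote the right-hand side of \eqref{eq main} whenever it converges absolutely. It is bilinear and antisymmetric. It depends only on $T_V$ and $T_{V'}$, because
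\begin{equation}\label{eq quadratic}
\sin2\theta=2\,h(Pv,v')\,h(JPv,v')~,
\end{equation}
where $P$ is parallel transport along the arc.

\subsection*{Independence of the scale}

The balance condition enters through the following observation.

\begin{lemma}\label{lem test}
Let $F$ be a smooth compactly supported function on $\Pairs(S)$. If $V$ is balanced and $F$ is linear in $v$, then $\int XF\,d(V\times V')=0$. If $V'$ is balanced and $F$ is linear in $v'$, then $\int YF\,d(V\times V')=0$.
\end{lemma}

\begin{proof}
For fixed $v'$ we have $\sum_\sigma F(v,\sigma,v')=h(\xi,v)$, for a smooth compactly supported vector field $\xi$. Then $\sum_\sigma XF=h(\nabla_v\xi,v)$. Apply \eqref{eq balance} and integrate in $v'$. The second statement is symmetric.
\end{proof}

We state the main step so that it also covers incomplete surfaces, in view of Theorem~\ref{thm C}.

\begin{prop}\label{prop scale}
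Let $V,V'$ be balanced. Assume one of the following:
\begin{enumerate}
\item $S$ is complete, $V$ and $V'$ are square-summable, and $r_0=\infty$;
\item $V$ has compact support, and all geodesics starting in some neighborhood of its projection to $S$ extend to length $r_0>0$.
\end{enumerate}
Then there is a number $\Omega(V,V')$ such that the push-forward $N$ of $\sin2\theta\,d(V\times V')$ by the function $d$ satisfies
$$N=16\pi\,\Omega(V,V')\;d\big(\tanh^2(r/2)\big)\qquad\text{on }[0,r_0)~.$$
In particular, $\Omega_r(V,V')=\Omega(V,V')$ for all $r\in(0,r_0)$.
\end{prop}

\begin{proof}
For $r<r_0$, the set $\{d\le r\}$ has finite measure for $|V|\times|V'|$. This follows from Proposition~\ref{prop hermitian} in the first case, and from compactness in the second.

Let $f\in C_c^\infty(0,r_0)$. The function $f(d)\sin\alpha$ is linear in $v$, and $f(d)\sin(\beta-2\alpha)$ is linear in $v'$. Multiply them by $\chi(x)$, with $\chi\in C_c^\infty(S)$, and apply Lemma~\ref{lem test}. In the second case, take $\chi$ supported in the given neighborhood and equal to $1$ near the support of $V$. In the first case, completeness provides $0\le\chi_n\le1$ with $\chi_n\to1$ and $\sup|d\chi_n|\to0$, and we use dominated convergence. In both cases, the left-hand sides of \eqref{eq id1} and \eqref{eq id2} have integral zero against $V\times V'$.

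Let $M$ be the push-forward of $\sin2\alpha\,d(V\times V')$ to $(0,r_0)$. By \eqref{eq id1}, $M'+M\coth r=0$ in the sense of distributions, so $M=C\,dr/\sinh r$. As $M$ has finite mass near $0$, we conclude that $M=0$.

Now \eqref{eq id2} gives $N'=mN$ on $(0,r_0)$. Since $m=2/\sinh r-\coth r$, the solutions are the multiples of
$$\frac{2\tanh^2(r/2)}{\sinh r}\,dr=d\big(\tanh^2(r/2)\big)~.$$
Finally, \eqref{eq quadratic} gives $N(\{0\})=2\int T_{V'}(\{x\})(v,Jv)\,dV(v)$, where $x$ is the base point of $v$. This vanishes by Lemma~\ref{lem atoms}.
\end{proof}

\subsection*{Identification of the constant}

\begin{proof}[Proof of Theorem~\ref{thm A}]
Put $s=\tanh^2(r/2)$, so that $K(r)=(1-s)^2$. By \eqref{eq hermitian} and Proposition~\ref{prop scale},
$$\omega_\weil(t_V,t_{V'})=\frac3{16\pi}\int K\,dN=3\,\Omega(V,V')\int_0^1(1-s)^2\,ds=\Omega(V,V')~.$$
The last quantity equals $\Omega_r(V,V')$ for every $r>0$.
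\end{proof}

\section{Proof of the formulas for measured graphs}

\subsection*{Two segments}

We identify a segment with its arclength measure on the unit tangent bundle.

\begin{lemma}\label{lem segments}
There is a constant $C$ such that $|\Omega_r(e,e')|\le C$ for all $r\le1$ and all segments $e,e'$ of length at most $1$ in $\Hyp^2$. Moreover, $\Omega_r(e,e')\to\frac12\iota(e,e')$ as $r\to0$.
\end{lemma}

\begin{proof}
Take Fermi coordinates in which $e(s)=(s,0)$, and write $e'(t)=(x(t),y(t))$. If $d(e(s),e'(t))<r$, then $|x(t)-s|<r$ and $|y(t)|<r$. Let $\psi(t)$ be the angle from $\partial_x$ to $\dot e'(t)$, so that $\dot y=\sin\psi$. By Gauss--Bonnet, $\theta$ differs from $\psi$ by the area of the triangle with vertices $e(s)$, $(x(t),0)$ and $e'(t)$, up to sign. Hence $|\sin2\theta|\le2|\dot y|+C_1r^2$, with $C_1$ universal.

The function $\sinh y(t)$ is a linear combination of $\cosh t$ and $\sinh t$. So $y$ changes monotonicity at most once, and $\int_{\{|y|<r\}}|\dot y|\,dt\le4r$. Therefore
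$$\iint_{\{d<r\}}|\sin2\theta|\,ds\,dt\le2r\,(8r+C_1r^2)~.$$
This proves the bound, since $16\pi\tanh^2(r/2)\sim4\pi r^2$.

If the segments are disjoint, or lie on one geodesic, then $\iota(e,e')=0$ and $\Omega_r(e,e')=0$ for small $r$. Otherwise they meet at exactly one point. Both $\Omega_r$ and $\iota$ are additive under subdivision and independent of the orientations. We may thus assume that both segments start at the common point, with angle $\theta_0\in(0,2\pi)\setminus\{\pi\}$ from $e$ to $e'$.

On $\{d<r\}$ we then have $s,t=O(r)$, and $\theta\to\theta_0$ uniformly. After rescaling by $1/r$, this region converges to $\{s,t\ge0:|te^{i\theta_0}-s|<1\}$. The map $(s,t)\mapsto te^{i\theta_0}-s$ multiplies areas by $|\sin\theta_0|$ and sends the latter set to a unit sector of angle $|\pi-\theta_0|$. Hence
\[\lim_{r\to0}\Omega_r(e,e')=\frac{\sin2\theta_0}{4\pi}\cdot\frac{\pi-\theta_0}{2\sin\theta_0}=\frac12\kappa(\theta_0)~.\qedhere\]
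\end{proof}

\begin{prop}\label{prop limit}
Let $\w,\w'$ be measured graphs, not necessarily balanced, on a hyperbolic surface which need not be complete. Then $\iota$ is integrable for $|\w|\otimes|\w'|$, and
$$\lim_{r\to0}\Omega_r(V_\w,V_{\w'})=\frac12\iint\iota(e,e')\,d\w\,d\w'~.$$
\end{prop}

\begin{proof}
All the segments lie in a compact set. Choose $\delta\le1$ such that the balls of radius $4\delta$ centered in this set are embedded hyperbolic discs. Cut each segment $e$ into $\lceil\ell_e/\delta\rceil$ equal pieces. If two pieces are joined by an arc of length less than $r<\delta$, then they lie in one of these discs, together with all such arcs.

Lemma~\ref{lem segments} therefore gives $\Omega_r(e,e')\to\frac12\iota(e,e')$, and $|\Omega_r(e,e')|\le C_\delta(1+\ell_e)(1+\ell_{e'})$ for $r<\delta$. Since $\Omega_r(V_\w,V_{\w'})=\iint\Omega_r(e,e')\,d\w\,d\w'$, the result follows from \eqref{eq summable} by dominated convergence.
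\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm B}]
Formula \eqref{eq intersection} follows from Theorem~\ref{thm A} and Proposition~\ref{prop limit}.

For \eqref{eq riera}, integrate \eqref{eq id3} over the product of two segments of $\Hyp^2$. The left-hand side gives the alternating sum of $\Pi(\dot e,\dot e')$ over the four corners. Since $\Pi$ is odd in each argument, this is the plain sum over inward vectors. Thus
$$R(e,e')=\frac38\iint K(d)\cos2\theta\,ds\,dt~,$$
and \eqref{eq riera} is the real part of \eqref{eq hermitian}. Absolute convergence follows from Proposition~\ref{prop hermitian}, applied to $V_{|\w|}$ and $V_{|\w'|}$.
\end{proof}

\begin{remark}
Let two segments exhaust two geodesics at distance $\delta>0$, and put $\cc=\cosh\delta$. With arclength measured from the common perpendicular, $\cosh d=\cc\cosh s\cosh t-\sinh s\sinh t$. One finds that $R$ tends to $\cc\log\frac{\cc+1}{\cc-1}-2$, which is the function in Riera's formula \cite{Rie}.
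\end{remark}

\subsection*{Sharpness of the summability condition}

\begin{prop}\label{prop sharp}
Let $c$ be a simple closed geodesic on a closed hyperbolic surface $S$, and let $\nu\in\Harm(S)$. There is a locally finite weighted geodesic graph in $S\setminus c$, balanced at every vertex, with
$$\sum_e|w_e|\,\ell_e<\infty\qquad\text{and}\qquad\sum_e|w_e|^p<\infty\quad\text{for all }p>1~,$$
whose weighted arclength measure $V$ is balanced on all of $S$ and satisfies $t_V=\nu$.
\end{prop}

No edge of this graph meets $c$, whereas $\omega_\weil(\nu,t_c)\ne0$ for $\nu=it_c$. So \eqref{eq intersection} fails for this pair.

\begin{proof}
Let $L$ be the length of $c$, and take Fermi coordinates $(x,y)$ in a collar of $c$, with $x\in\R/L\Z$. Fix a large integer $n_0$. For $n\ge n_0$, the \emph{vertices of level $n$} are the points $(kL2^{-n},\pm L2^{-n})$, with $k\in\Z$.

The region between levels $n$ and $n+1$ consists of coordinate rectangles, each with a fifth vertex at the midpoint of its inner side. Cut each rectangle into three triangles by joining this midpoint to the two outer corners. Given $N>n_0$, do this for $n_0\le n<N$, and fill the strip $|y|\le L2^{-N}$ with rectangles cut by a diagonal. Then replace all sides by geodesics.

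After rescaling, the triangles are uniformly close to finitely many Euclidean shapes if $n_0$ is large. We thus obtain a geodesic triangulation of an annulus, with angles bounded below. Complete it to a geodesic triangulation $\mathcal T_N$ of $S$ in a way that does not depend on $N$, subdividing the outermost triangles if necessary.

Let $u$ be a smooth equivariant function whose cocycle represents $\nu$. Let $u_N$ be the function which is linear on each lifted triangle of $\mathcal T_N$ and agrees with $u$ at the vertices. It is continuous and has the same cocycle as $u$. By Section~\ref{sec geometric}, it defines a finite balanced graph whose measure $V_N$ satisfies $t_{V_N}=\nu$.

We claim that an edge with an endpoint of level $n$ has weight $O(2^{-n})$, uniformly in $N$. Use the Klein model centered at that endpoint, and divide all functions by the timelike coordinate. Linear functions become affine, and $u$ becomes a function whose second derivatives near the origin are uniformly bounded, by compactness of $S$. On each of the two adjacent triangles, the gradient of the interpolant then differs by $O(2^{-n})$ from the gradient of this function at the origin. The absolute value of the weight is the norm of the difference of the two gradients. This proves the claim.

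There are $O(2^n)$ edges with an endpoint of level $n$, and they have length $O(2^{-n})$. An edge with no endpoint of level $N$ keeps its weight in all later triangulations. The limit graph is therefore locally finite in $S\setminus c$ and balanced at its vertices. Moreover
$$\sum_e|w_e|\,\ell_e\le C\sum_n2^{-n}~,\qquad\sum_e|w_e|^p\le C_p\sum_n2^{n(1-p)}~.$$
Its measure $V$ differs from $V_N$ by a measure of total variation $O(2^{-N})$. Passing to the limit in \eqref{eq balance} and \eqref{eq def tV} shows that $V$ is balanced and that $t_V=\nu$.
\end{proof}

\section{Proof of the formula with cone points and cusps}

In this section $S$ is as in Theorem~\ref{thm C}. The reproducing formula is not available on a cone surface, so we first identify the constant $\Omega$ in another way. We then compute the contribution of the rays.

\subsection*{Smooth and trivial tensors}

\begin{lemma}\label{lem trivial}
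Let $V,V'$ be balanced, with $V$ compactly supported.
\begin{enumerate}
\item If $T_{V'}$ is a smooth tensor $T'$, then $\Omega(V,V')=\frac12\int T'(v,Jv)\,dV(v)$.
\item If $T_{V'}=\D u$ for a distribution $u$ on $S$, then $\Omega(V,V')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq quadratic}, the integral of $\sin2\theta\,dV'$ over the ball of radius $r$ around the base point of $v$ is $2\pi r^2\,T'(v,Jv)+o(r^2)$, locally uniformly. Letting $r\to0$ proves the first statement. If $u$ is smooth, it gives
$$\Omega(V,V')=-\frac12\int\Hess u(v,Jv)\,dV=\frac12\int h(\nabla_v(J\grad u),v)\,dV=0~.$$

In general, choose $k\in C_c^\infty(0,r_0)$ with $16\pi\int k\,d(\tanh^2(r/2))=1$. By Proposition~\ref{prop scale}, $\Omega(V,V')=\int k(d)\sin2\theta\,d(V\times V')$. This is the pairing of $T_{V'}$ with a smooth compactly supported tensor, which depends only on $V$ and $k$. It remains to approximate $u$ by smooth functions in the sense of distributions.
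\end{proof}

\subsection*{Coordinates at a puncture}

Near a puncture, write $h=d\rho^2+j(\rho)^2d\vartheta^2$, with $(\partial_\rho,\partial_\vartheta)$ positively oriented. At a cone point, $j=\sinh\rho$ and $\vartheta\in\R/\Theta_p\Z$. At a cusp, $j=e^\rho$ and $\vartheta\in\R/\Z$, and the puncture is at $\rho=-\infty$. In the associated orthonormal frame,
\begin{equation}\label{eq polar}
(\D u)_{11}=\frac{u_{\vartheta\vartheta}}{j^2}+\frac{j'}ju_\rho-u~,\qquad(\D u)_{12}=-\partial_\rho\Big(\frac{u_\vartheta}j\Big)~,\qquad(\D u)_{22}=u_{\rho\rho}-u~.
\end{equation}

There is also a conformal coordinate $z=e^{-s+i\psi}$ in which $h=\lambda(s)^2(ds^2+d\psi^2)$. At a cone point $\lambda=a/\sinh(as)$, with $a=\Theta_p/2\pi<1$, and at a cusp $\lambda=1/s$. In both cases $\lambda'/\lambda$ is bounded and $|z|/\lambda\to0$ as $s\to\infty$.

A harmonic Beltrami differential $\nu=\overline\phi$ is square-integrable near the puncture exactly when $\phi$ has at most a simple pole, that is, when
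\begin{equation}\label{eq decay}
|\nu|=O(|z|/\lambda^2)~.
\end{equation}
Such a $\nu$ is integrable along rays, because $\int e^{-s}\lambda^{-1}ds$ converges at infinity. Since $\Harm(S)$ has finite dimension, Definition~\ref{def tV} applies to measured graphs with ends.

\begin{lemma}\label{lem boundary}
Let $u$ be a distribution on $S$ such that $\D u$ is a measure against which the elements of $\Harm(S)$ are integrable. Suppose that near the punctures $u$ is locally Lipschitz and $|\grad u|=o(\lambda/|z|)$. Then $\int_S\mu_{\D u}\overline\nu=0$ for all $\nu\in\Harm(S)$.
\end{lemma}

\begin{proof}
Multiply the integrand by a cut-off function which decreases from $1$ to $0$ on the annuli $\{n\le s\le n+1\}$. Its gradient is $O(1/\lambda)$, and the annuli have area $O(\lambda^2)$. Integrate by parts, using $\mu_{\D u}=\bar\partial(J\grad u)$ and the holomorphy of $\overline\nu$. By \eqref{eq decay}, the result is bounded by a constant times the supremum of $|z|\,|\grad u|/\lambda$ on the annuli, which tends to $0$.
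\end{proof}

\subsection*{Compactly supported measures}

The next proof splits a divergence-free tensor into a harmonic and a trivial part. For smooth tensors this decomposition is due to Oliker and Simon \cite{OS} on closed surfaces, and to Bonsante and Seppi \cite{BS} on cone surfaces.

\begin{prop}\label{prop cone compact}
If $V,V'$ are compactly supported balanced measures on $S$, then $\omega_\weil(t_V,t_{V'})=\Omega(V,V')$. In other words, \eqref{eq main} holds for all small $r$.
\end{prop}

\begin{proof}
We first solve $\Delta u-2u=\tr T_{V'}$, with $u$ bounded near the punctures. A properly supported parametrix gives a compactly supported distribution $u_1$ such that $f=\tr T_{V'}-(\Delta-2)u_1$ belongs to $C_c^\infty(S)$. Solve $(\Delta-2)u_2=f$ with zero boundary values on an exhaustion of $S$. By the maximum principle the solutions are bounded by $\frac12\sup|f|$, so a subsequence converges to a bounded solution $u_2$ on $S$. Put $u=u_1+u_2$.

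By \eqref{eq D}, the tensor $T'=T_{V'}-\D u$ is traceless and divergence-free. Hence it is smooth, and $\nu=\mu_{T'}$ is harmonic. We claim that $\nu=t_{V'}$.

Near a puncture, $u_{ss}+u_{\psi\psi}=2\lambda^2u$. The Fourier coefficients $\widehat u_n(s)$ are bounded solutions of $\widehat u_n''=(n^2+2\lambda^2)\widehat u_n$. For $n\neq0$, the maximum principle gives $|\widehat u_n(s)|\le|\widehat u_n(s_0)|\,e^{-|n|(s-s_0)}$. So $u-\widehat u_0=O(|z|)$. By interior elliptic estimates, the same bound holds for its first and second derivatives in $(s,\psi)$.

The bounded radial solutions are the multiples of $j'(\rho)$, and $\D(j')=0$ by \eqref{eq polar}. Since $T_{V'}$ vanishes near the puncture, we obtain
$$|\nu|=|\mu_{\D(u-\widehat u_0)}|=O(|z|/\lambda^2)~,\qquad|\grad u|=O(\lambda+|z|/\lambda)=o(\lambda/|z|)~.$$
The first estimate shows that $\nu\in\Harm(S)$. By the second and Lemma~\ref{lem boundary}, $\nu$ and $\mu_{T_{V'}}$ have the same product with every element of $\Harm(S)$. This proves the claim.

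Finally, Lemma~\ref{lem trivial} and Equations \eqref{eq mu} and \eqref{eq duality} give
\[\Omega(V,V')=\frac12\int T'(v,Jv)\,dV=\frac12\int\re\nu\,dV=\omega_\weil(t_V,t_{V'})~.\qedhere\]
\end{proof}

\subsection*{The contribution of the rays}

\begin{proof}[Proof of Theorem~\ref{thm C}]
Let $V,V'$ be the measures of $\w,\w'$. Choose disjoint standard neighborhoods $U_p$ of the punctures, in which both graphs consist only of rays running from $\partial U_p$ to $p$. Let $\vartheta_e$ be the angular coordinate of a ray $e$.

\emph{Step 1: removing the rays.} Fix $p$, and let $W$ be the sum of the weights of the rays of $\w$ ending at $p$. Let $G$ be the continuous periodic function given by
$$G(\vartheta)=\frac{\cos(\vartheta-\Theta_p/2)}{2\sin(\Theta_p/2)}\ \text{ on }[0,\Theta_p]~,\qquad\text{or}\qquad G(\vartheta)=\frac{\vartheta(1-\vartheta)}2\ \text{ on }[0,1]~,$$
at a cone point or at a cusp respectively. It satisfies $G''+G=\delta_0$ in the first case and $G''=\delta_0-1$ in the second. In both cases $G'=\kappa_p$, if at the jump we take the mean of the one-sided derivatives.

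Put $H(\vartheta)=\sum_{e\to p}w_eG(\vartheta-\vartheta_e)$, and define, respectively,
$$u=H(\vartheta)\sinh\rho~,\qquad\text{or}\qquad u=H(\vartheta)\,e^\rho-\frac W2e^{-\rho}~.$$
By \eqref{eq polar}, the only nonzero component of $\D u$ is $(\D u)_{11}=j^{-1}\sum_ew_e\delta_{\vartheta_e}$. Since $dA=j\,d\rho\,d\vartheta$, this means that $\D u=T_V$ on $U_p$.

Make this construction at every puncture. Let $\chi$ be a smooth function supported in the union of the $U_p$, which depends only on $\rho$ in each of them and equals $1$ near the punctures. Define a measure $V_0$ by
$$T_{V_0}=T_V-\D(\chi u)=(1-\chi)T_V+E~,\qquad E=\chi\,\D u-\D(\chi u)~.$$
It is balanced and compactly supported. We have $|\grad u|=O(1)$ at a cone point and $|\grad u|=O(1/\lambda)$ at a cusp. In both cases this is $o(\lambda/|z|)$, so $t_{V_0}=t_V$ by Lemma~\ref{lem boundary}.

Construct $V_0'$ from $V'$ in the same way. Proposition~\ref{prop cone compact} and the second part of Lemma~\ref{lem trivial} give
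\begin{equation}\label{eq split}
\omega_\weil(t_V,t_{V'})=\Omega(V_0,V_0')=\Omega(V_0,V')=\lim_{r\to0}\Big(\Omega_r\big((1-\chi)V,V'\big)+\Omega_r(E,V')\Big)~.
\end{equation}

\emph{Step 2: the first term.} Truncate the rays of $\w$ at circles inside the region where $\chi=1$, and the rays of $\w'$ at smaller circles. This gives two measured graphs, with measures $V_1$ and $V_1'$.

The difference $V_1-(1-\chi)V$ is carried by compact pieces of rays inside the $U_p$. For small $r$, an arc of length less than $r$ from such a piece to the support of $V'$ runs along the ray, so that $\sin2\theta=0$. Hence $\Omega_r((1-\chi)V,V')=\Omega_r(V_1,V_1')$ for small $r$.

The truncation does not change $\iota$, because $\kappa(0)=\kappa(\pi)=0$. By Proposition~\ref{prop limit}, the first term in \eqref{eq split} tends to $\frac12\iint\iota\,d\w\,d\w'$.

\emph{Step 3: the second term.} The tensor $E$ has compact support and involves at most one derivative of $u$. So it is bounded, and continuous up to the boundary in each sector between the rays of $\w$. By \eqref{eq polar}, $E_{12}=\chi'(\rho)H'(\vartheta)$.

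A ray $e'$ of $\w'$ bisects the small balls centered on it. The averages of $E_{12}$ over these balls therefore tend to the mean of its two one-sided limits. By antisymmetry, \eqref{eq quadratic} and dominated convergence,
$$\lim_{r\to0}\Omega_r(E,V')=-\frac12\sum_p\sum_{e'\to p}w'_{e'}H'(\vartheta_{e'})\int\chi'(\rho)\,d\rho~.$$
Now $\int\chi'\,d\rho=-1$ and $H'(\vartheta_{e'})=\sum_{e\to p}w_e\kappa_p(\theta_{e,e'})$. This is the last term of \eqref{eq cone}, and the proof is complete.
\end{proof}

\begin{example}
The relative sign and size of the two terms in \eqref{eq cone} can be tested on the thrice-punctured sphere $\Gamma(2)\backslash\Hyp^2$, where $\Harm(S)=0$. Take the vertical geodesics of the upper half-plane over $0$ and over $2/5$, each with weight $1$. Their projections share both cusps, with $\theta_{e,e'}=1/5$ at each, so the values of $\kappa_p$ add up to $3/5$. They cross once, where the second line meets the semicircle from $0$ to $1/2$, and there $\cos\theta=-3/5$. The total is zero, as it must be.
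\end{example}

\begin{thebibliography}{Wol15}

\bibitem[Abl26]{Abl} A.~Ablondi, \emph{A de Rham perspective on the symplectic geometry of Teichm\"uller space}, arXiv:2607.24362.

\bibitem[Ahl61]{Ahl} L.~V. Ahlfors, \emph{Some remarks on Teichm\"uller's space of Riemann surfaces}, Ann. of Math. \textbf{74} (1961), 171--191.

\bibitem[AA76]{AA} W.~K. Allard and F.~J. Almgren, \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. \textbf{34} (1976), 83--97.

\bibitem[BS16]{BS} F.~Bonsante and A.~Seppi, \emph{On Codazzi tensors on a hyperbolic surface and flat Lorentzian geometry}, Int. Math. Res. Not. (2016), 343--417.

\bibitem[FP23]{FP} F.~Fillastre and R.~Prosanov, \emph{Polyhedral surfaces in flat $(2+1)$-spacetimes and balanced cellulations on hyperbolic surfaces}, arXiv:2312.14266.

\bibitem[FS20]{FS} F.~Fillastre and A.~Seppi, \emph{Generalization of a formula of Wolpert for balanced geodesic graphs on closed hyperbolic surfaces}, Ann. H. Lebesgue \textbf{3} (2020), 873--899.

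\bibitem[Gol84]{Gol} W.~M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem[KH38]{KH} T.~von K\'arm\'an and L.~Howarth, \emph{On the statistical theory of isotropic turbulence}, Proc. Roy. Soc. London Ser. A \textbf{164} (1938), 192--215.

\bibitem[Ker85]{Ker} S.~P. Kerckhoff, \emph{Earthquakes are analytic}, Comment. Math. Helv. \textbf{60} (1985), 17--30.

\bibitem[Mes07]{Mes} G.~Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata \textbf{126} (2007), 3--45.

\bibitem[Mon08]{Mon} G.~Mondello, \emph{Poisson structures on the Teichm\"uller space of hyperbolic surfaces with conical points}, arXiv:0812.1602.

\bibitem[OS83]{OS} V.~I. Oliker and U.~Simon, \emph{Codazzi tensors and equations of Monge--Amp\`ere type on compact manifolds of constant sectional curvature}, J. Reine Angew. Math. \textbf{342} (1983), 35--65.

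\bibitem[Rie05]{Rie} G.~Riera, \emph{A formula for the Weil--Petersson product of quadratic differentials}, J. Anal. Math. \textbf{95} (2005), 105--120.

\bibitem[RY14]{RY} J.~Roger and T.~Yang, \emph{The skein algebra of arcs and links and the decorated Teichm\"uller space}, J. Differential Geom. \textbf{96} (2014), 95--140.

\bibitem[ST11]{ST} G.~Schumacher and S.~Trapani, \emph{Weil--Petersson geometry for families of hyperbolic conical Riemann surfaces}, Michigan Math. J. \textbf{60} (2011), 3--33.

\bibitem[SB01]{SB} Y.~S\"ozen and F.~Bonahon, \emph{The Weil--Petersson and Thurston symplectic forms}, Duke Math. J. \textbf{108} (2001), 581--597.

\bibitem[Wol82]{Wol82} S.~A. Wolpert, \emph{The Fenchel--Nielsen deformation}, Ann. of Math. \textbf{115} (1982), 501--528.

\bibitem[Wol83]{Wol83} S.~A. Wolpert, \emph{On the symplectic geometry of deformations of a hyperbolic surface}, Ann. of Math. \textbf{117} (1983), 207--234.

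\bibitem[Wol15]{Wol15} S.~A. Wolpert, \emph{Products of twists, geodesic-lengths and Thurston shears}, Compos. Math. \textbf{151} (2015), 313--350.

\end{thebibliography}

\end{document}
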